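\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{theorem}{Theorem:}[section]
\newtheorem{lemma}[theorem]{Lemma:}
\newtheorem{proposition}[theorem]{Proposition:}
{\theorembodyfont{\rmfamily} \newtheorem{example}[theorem]{Example:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\UC}{\mathcal{U}}
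\newcommand{\lt}{\rightsquigarrow}

\begin{document}

\title{Topological Conjugacy of Flows on Real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to topological conjugacy all flows induced by linear flows on the Grassmannian of $d$-planes in a real vector space of dimension $n$. A complete invariant is the Jordan form in which the real parts of the eigenvalues are forgotten and only their order is kept; for $n=2d$ this order is taken up to reversal. The case $d=1$ is a theorem of Ayala and Kawan. The range of the result is optimal: on every flag manifold which is not a Grassmannian, the real parts give a continuum of further conjugacy classes. We also remove the restriction on the periods from Kuiper's classification of real projective transformations.
\end{abstract}

\begin{center}
{\small{\bf Keywords:} Topological Conjugacy; Jordan Form; Grassmannian; Flag Manifold; Projective Transformation}
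\end{center}

\section{Introduction}

Linear flows on Euclidean space were classified topologically by Kuiper \cite{Ku1} and Ladis \cite{Lad}; see Berger and Wynne \cite{BW} for a more recent treatment. For linear maps the problem is harder. Kuiper and Robbin \cite{KR} reduced it to periodic orthogonal maps, and Cappell and Shaneson \cite{CS} found such maps which are topologically conjugate without being similar. Hsiang and Pardon \cite{HP} showed that this cannot happen under a condition on the even part of the period.

A linear system also acts on projective space, on the Grassmannians and on the flag manifolds. Kuiper \cite{Ku2} classified real projective transformations under a restriction on the periods, which comes from the linear problem just mentioned. Building on his work, Ayala and Kawan \cite{AK} classified all real projective flows. On Grassmannians, where the flows are those of matrix Riccati equations, Batterson \cite{Bat} studied structural stability and Shayman \cite{Sha} the phase portrait. Ayala, Colonius and Kliemann \cite{ACK} characterized the Lyapunov form of a matrix through Morse decompositions on Grassmannians and flag manifolds. Ferraiol, Patr\~ao and Seco \cite{FPS} determined the recurrent sets, the chain recurrent sets and the structurally stable systems on all flag manifolds. We know of no complete classification on a real Grassmannian other than projective space.

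To state our results, write an endomorphism of an $n$-dimensional real vector space $V$ as
\begin{equation}\label{eq_type}
  A=(\lambda_1\id+\sigma_1)\oplus\cdots\oplus(\lambda_l\id+\sigma_l),\qquad \lambda_1>\cdots>\lambda_l,
\end{equation}
where each $\sigma_j$ has purely imaginary spectrum. We call the sequence of similarity classes of $\sigma_1,\ldots,\sigma_l$ the \emph{type} of $A$. The theorem of \cite{AK} says that the type is a complete invariant of the flow on $\P(V)$. We prove the following.
\begin{itemize}
\item For every $1\le d\le n-1$, two flows on the Grassmannian of $d$-planes are topologically conjugate if and only if their types agree, or $n=2d$ and their types are reverse to each other (Theorem \ref{thm_main}).
\item The corresponding statement is false on every other flag manifold of $V$: there is a continuum of pairwise non-conjugate flows of one type (Theorem \ref{thm_flags}). On the full flag manifold of $\R^4$ there are, in addition, analytically conjugate flows with different imaginary spectra (Example \ref{ex_flag}).
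\item Kuiper's classification of projective transformations holds for all periods, in spite of the examples of Cappell and Shaneson (Theorem \ref{thm_kuiper}).
\end{itemize}
We do not classify the flows on the other flag manifolds, nor the discrete-time systems on Grassmannians with $1<d<n-1$.

The paper is organized as follows. Section \ref{sec_prelim} collects notation and known facts. In Section \ref{sec_constr} we construct the conjugacies. In place of the fundamental domains of \cite{AK,Ku2} we use a deformation argument, which combines Moser's path method \cite{Mos} with orbitwise estimates in the spirit of Robbin \cite{Rob}. In Section \ref{sec_inv} we recover the type from the dynamics. The main tool is the limit of the graphs of the time-$t$ maps. Such limits were described by Brion \cite{Bri} over $\C$ and by Cano, L\'opez-Flores, Seade and Shaw \cite{CLSS} for real flag manifolds; we prove the part that we need. Our use of adjacent subspaces goes back to Chow \cite{Cho}. Section \ref{sec_main} contains the three theorems.

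\section{Preliminaries}\label{sec_prelim}

We fix $1\le d\le n-1$ and write $\G=\G_d(V)$ for the manifold of $d$-dimensional subspaces of $V$. An endomorphism $A$ induces the flow $\psi_A^tU=\rme^{tA}U$ on $\G$, and likewise on flag manifolds. A \emph{conjugacy} from $\psi_A$ to $\psi_B$ is a homeomorphism $h$ with $h\circ\psi_A^t=\psi_B^t\circ h$ for all $t$. The summands of $V$ in \eqref{eq_type} are the \emph{Lyapunov spaces}. Similarity of endomorphisms is denoted by $\sim$.

Given an inner product, the map $U\mapsto U^\perp$ conjugates $\psi_A$ on $\G_d(V)$ to $\psi_{-A^T}$ on $\G_{n-d}(V)$. We call this \emph{duality}. Since $-\sigma^T\sim\sigma$ for a real $\sigma$ with imaginary spectrum, duality reverses the type.

Let $g^t$ stand either for $\rme^{tA}$, $t\in\R$, or for the powers of an automorphism, $t\in\Z$. Its Jordan decomposition is
\[
  g^t=R^t\rme^{tH}\rme^{tN},
\]
with commuting factors, where $R^t$ is orthogonal for some inner product, $H$ is diagonalizable over $\R$, and $N$ is nilpotent. In continuous time $R^t=\rme^{tS}$ and $A=S+H+N$. In both cases the Lyapunov spaces are the eigenspaces of $H$.

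\begin{proposition}[\cite{FPS}]\label{prop_fps}
The chain recurrent set of $g^t$ on $\G$ consists of the $H$-invariant subspaces. The recurrent set consists of the subspaces invariant under both $H$ and $N$.
\end{proposition}

In discrete time \cite{FPS} assumes $\det g>0$. Passing to $g^2$ changes neither set, so this is no restriction.

We use two facts on cohomology. First, Schubert cells show that the $j$-th mod $2$ Betti number of $\G_x(\R^{x+y})$ is the number of partitions of $j$ which fit into an $x\times y$ rectangle. Thus the homeomorphism type of this manifold determines $\min(x,y)$ and $xy$, and hence the unordered pair $\{x,y\}$. The sum of the mod $2$ Betti numbers is $\binom{x+y}{x}$, and the same holds for $\G_x(\C^{x+y})$. Second, if $n$ and $d$ are even, then $H^j(\G;\Q)=0$ for $0<j<4$, and $H^4(\G;\Q)\cong\Q$ is spanned by the Pontryagin class $p_1$ of the tautological bundle (see, e.g., \cite{Sad}).

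\section{Construction of Conjugacies}\label{sec_constr}

\begin{theorem}\label{thm_constr}
If $A$ and $B$ have the same type, then $\psi_A$ and $\psi_B$ are topologically conjugate on $\G$.
\end{theorem}

\begin{proof}
After a linear change of coordinates, $A$ and $B$ have the same Lyapunov spaces $L_1,\ldots,L_l$ and the same $\sigma_j$. Then $Z=B-A$ is scalar on each $L_j$, and the real parts of $A_s=A+sZ$ are strictly decreasing in $j$ for all $s\in[0,1]$. The proof has four steps.

\emph{Step 1.} Let $\Pi_U$ be the orthogonal projection onto $U$, and give $\G$ the metric $\|\Pi_U-\Pi_{U'}\|$. Put
\[
  \xi(U)=Z\Pi_U-\Pi_UZ.
\]
The diagonal blocks of $\xi(U)$ with respect to $L_1\oplus\cdots\oplus L_l$ vanish. For $u\in U$ we have $(\xi(U)-Z)u=-\Pi_UZu$, so that
\begin{equation}\label{eq_xi}
  (\xi(U)-Z)U\subset U.
\end{equation}
For $X\in\End(V)$ let $X^-$ and $X^+$ be its strictly lower and strictly upper block triangular parts, and set
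\[
  K_s(u)X=\begin{cases}\rme^{uA_s}X^-\rme^{-uA_s},&u>0,\\ -\rme^{uA_s}X^+\rme^{-uA_s},&u<0.\end{cases}
\]
The gaps between the real parts give $\|K_s(u)\|\le C\rme^{-\kappa|u|}$, with $C,\kappa>0$ independent of $s$. For a continuous path $\gamma:\R\to\G$ define
\[
  \eta_s[\gamma](t)=\int_\R K_s(t-u)\xi(\gamma(u))\,du.
\]
The operator $\eta_s$ commutes with time shifts. It is bounded and Lipschitz for the supremum distances, uniformly in $s$. Since $\xi=\xi^-+\xi^+$, differentiation gives
\begin{equation}\label{eq_eta}
  \partial_t\eta_s[\gamma](t)=[A_s,\eta_s[\gamma](t)]+\xi(\gamma(t)).
\end{equation}

\emph{Step 2.} In the Banach space $C(\G,\End(V))$ consider the initial value problem
\[
  \partial_sg_s(U)=\eta_s[\gamma_s^U](0)\,g_s(U),\qquad \gamma_s^U(t):=g_s(\psi_A^tU)\,\psi_A^tU,\qquad g_0\equiv\id.
\]
The right-hand side is defined when $g_s$ has invertible values, and it is continuous in $U$ by dominated convergence. It is continuous in $s$, and it is bounded and Lipschitz in $g_s$ on sets where $g_s$ and $g_s^{-1}$ are bounded. As $\eta_s$ is bounded, $g_s$ and $g_s^{-1}$ stay bounded along a solution. Hence a solution exists on $[0,1]$. We define the continuous map
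\[
  h:\G\to\G,\qquad h(U)=g_1(U)U.
\]

\emph{Step 3.} We verify the conjugacy identity. Fix $U$ and write $g=g(s,t)=g_s(\psi_A^tU)$ and $\eta=\eta_s[\gamma_s^U](t)$. Shift equivariance gives $\partial_sg=\eta g$. Both $\eta$ and $\partial_t\eta$ are continuous in $(s,t)$, so $g$ is $C^1$ in $t$ and the mixed derivatives commute. Put
\[
  \Theta(s,t)=g^{-1}\partial_tg+A-g^{-1}A_sg.
\]
Then $\Theta(0,t)=0$, and by \eqref{eq_eta}
\[
  \partial_s\Theta=g^{-1}\bigl(\partial_t\eta-[A_s,\eta]-Z\bigr)g=g^{-1}\bigl(\xi(\gamma_s^U(t))-Z\bigr)g.
\]
By \eqref{eq_xi}, this endomorphism maps $\rme^{tA}U$ into itself. Hence so does $\Theta(1,t)$. For $c(t)=\rme^{-tB}g(1,t)\rme^{tA}$ we have $c^{-1}\dot c=\rme^{-tA}\Theta(1,t)\rme^{tA}$, which maps $U$ into itself. Therefore $c(t)U=c(0)U$, that is, $h(\psi_A^tU)=\psi_B^th(U)$.

\emph{Step 4.} Suppose that $h(U)=h(U')$, and let $D(s)$ be the supremum distance between $\gamma_s^U$ and $\gamma_s^{U'}$. By Step 3, $D(1)=0$. The velocity $\partial_s\gamma_s^U(t)$ is the value at $\gamma_s^U(t)$ of the vector field induced by $\eta_s[\gamma_s^U](t)$. The Lipschitz estimate of Step 1 thus gives $D(s)\le C'\int_s^1D(r)\,dr$. By Gronwall's lemma $D(0)=0$, so $U=U'$. Finally, a continuous injection of a closed connected manifold into itself is a homeomorphism, by invariance of domain.
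\end{proof}

\section{Dynamical Invariants of Flows on Grassmannians}\label{sec_inv}

\subsection{Elliptic Flows}

A skew-symmetric $S$ is determined up to similarity by its \emph{frequencies} $\omega_1\ge\cdots\ge\omega_m\ge0$, $m=\lfloor n/2\rfloor$. Its eigenvalues are $\pm i\omega_j$, with one more $0$ if $n$ is odd. The frequencies are in turn determined by the function
\begin{equation}\label{eq_ker}
  t\mapsto\dim\ker(\rme^{tS}-\id).
\end{equation}
Indeed, small $t>0$ give $\dim\ker S$. If $\omega>0$ is the largest frequency whose multiplicities for $S$ and $S'$ differ, then the two functions differ at $2\pi/\omega$.

\begin{proposition}\label{prop_elliptic}
If $S,S'$ are skew-symmetric and $h$ is a conjugacy from $\psi_S$ to $\psi_{S'}$ on $\G$, then $S\sim S'$.
\end{proposition}

\begin{proof}
A subspace fixed by $\rme^{tS}$ is the sum of its intersections with the isotypic components of $\rme^{tS}$. Hence the fixed set of $\psi_S^t$ is a disjoint union of products of Grassmannians. The factors are real for the eigenvalues $\pm1$ and complex for the other eigenvalues.

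\emph{Step 1.} Let $n$ or $d$ be odd, and put $r=\dim\ker(\rme^{2tS}-\id)$. The sum of the mod $2$ Betti numbers of the fixed set is the coefficient $b(r)$ of $z^d$ in
\[
  (1+z)^r(1+z^2)^{(n-r)/2}.
\]
For $r+2\le n$, the difference $b(r+2)-b(r)$ is twice the coefficient of $z^{d-1}$ in $(1+z)^r(1+z^2)^{(n-r)/2-1}$. This is positive, because $r\ge1$ or $d-1$ is even. So $r$ is a conjugacy invariant for every $t$, and \eqref{eq_ker} gives the claim.

\emph{Step 2.} From now on let $n=2m$ and $d=2a$. Split $V$ into orthogonal invariant planes $P_i$ of frequency $\omega_i$, and put $U_I=\bigoplus_{i\in I}P_i$ for $|I|=a$. Let $F$ be the set of equilibria of $\psi_S$. The $U_I$ are the fixed points of a maximal torus of $\mathrm{SO}(n)$ which preserves each component of $F$. So the Euler characteristic of a component is the number of $U_I$ in it.

At $U\in F$ the flow is linear in the chart $\Hom(U,U^\perp)$. The frequencies of this linear flow are constant on components of $F$. By \eqref{eq_ker} they are determined by the local dimensions at $U$ of the fixed sets of the maps $\psi_S^t$. At $U_I$ they are $\omega_i+\omega_j$ and $|\omega_i-\omega_j|$ for $i\in I$, $j\notin I$. Adding these multisets over all components, weighted by Euler characteristics, we obtain $2\binom{m-2}{a-1}$ copies of
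\[
  \Omega=\{\omega_i+\omega_j,\ \omega_i-\omega_j\ :\ i<j\}.
\]
So $\Omega$ is the same for $S$ and $S'$. If its entries with $i<j\le p$ are removed, the largest remaining one is $\omega_1+\omega_{p+1}$. By induction it is therefore enough to prove $\omega_1=\omega_1'$. We already know that $\nu:=\omega_1+\omega_2=\omega_1'+\omega_2'$, and we may assume $\nu>0$.

\emph{Step 3.} For $U\in F$ let $e(U)=-\frac12\operatorname{tr}\bigl((S|_U)^2\bigr)$, so that $e(U_I)=\sum_{i\in I}\omega_i^2$. Define $e'$ likewise for $S'$. We claim that
\begin{equation}\label{eq_energy}
  e'\circ h=\pm e+\mathrm{const}\quad\mbox{on }F.
\end{equation}
The closure $T$ of $\{(\rme^{tS},\rme^{tS'}):t\in\R\}$ is a torus. It acts on $\G$ through either factor, and $h$ intertwines the two actions. Since $h^*$ is an automorphism of the integral lattice in $H^4(\G;\Q)\cong\Q$, we have $h^*p_1=\pm p_1$. The cohomology of $\G$ vanishes in degrees $1,2,3$, so the spectral sequence of the Borel construction gives an exact sequence
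\[
  H^4(BT;\Q)\to H^4_T(\G;\Q)\to H^4(\G;\Q).
\]
The equivariant Pontryagin classes thus satisfy $h^*p_1'^{\,T}=\pm p_1^T+q$, where $q\in H^4(BT;\Q)$ is a quadratic form on the Lie algebra of $T$. The restriction of $p_1^T$ to a fixed point $U$ is the sum of the squares of the weights of $T$ on $U$, and its value at $(S,S')$ is $e(U)$. This proves \eqref{eq_energy}.

\emph{Step 4.} Put $t=2\pi/\nu$. Consider the maximum of $|e(U)-e(\tilde U)|$ over all $U,\tilde U\in F$ which lie in one component of the fixed set of $\psi_S^t$. By \eqref{eq_energy} it is the same for $S'$. We show that it equals $\omega_1^2-\omega_2^2$.

If $\omega_2=0$, then $\rme^{tS}=\id$ and $e$ takes exactly the values $0$ and $\omega_1^2$. If $\omega_1=\omega_2$, then all angles $t\omega_i$ lie in $[0,\pi]$. So $\rme^{tS}$ and $S$ have the same isotypic components, and the maximum is $0$. If $\omega_1>\omega_2>0$, then $t\omega_2<\pi$ and $t\omega_1=2\pi-t\omega_2$. The only change in the isotypic components is now that $P_1$ merges with the planes of frequency $\omega_2$. So the maximum is at most $\omega_1^2-\omega_2^2$, and this value is attained by $U_{I\cup\{1\}}$ and $U_{I\cup\{2\}}$ with $I\subset\{3,\ldots,m\}$.

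Dividing by $\nu$ gives $\omega_1-\omega_2=\omega_1'-\omega_2'$, and hence $\omega_1=\omega_1'$.
\end{proof}

\subsection{The Growth Flag}

For the rest of this section, $h$ is a conjugacy between the systems induced on $\G$ by $g^t$ and $g'^t$. Primes refer to the second system. Time may be continuous or discrete, except in Subsection \ref{subsec_freq}.

By the Jordan form, $V$ is a direct sum of spaces $E_s\otimes\R^s$, where $H$ and $R^t$ act on the first factor and $N$ acts as a Jordan block on the second. Regard $\R^s$ as the irreducible representation of $\mathrm{SL}_2(\R)$. This gives an $\mathfrak{sl}_2$-triple $(N,Y,M)$ commuting with $H$ and $R^t$. The eigenvalues of $Y$ on $\R^s$, called \emph{weights}, are $s-1,s-3,\ldots,1-s$, and $N$ raises weights by $2$. Let
\[
  V=V_1\oplus\cdots\oplus V_k
\]
be the decomposition into joint eigenspaces of $(H,Y)$, in lexicographically decreasing order of the eigenvalues. We call the $V_i$ \emph{layers} and the indices $c=1,\ldots,k-1$ \emph{cuts}. We write $w_i$ for the weight of $V_i$ and
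\[
  n_i=\dim V_i,\qquad W_i=V_1\oplus\cdots\oplus V_i,\qquad m_i=\dim W_i.
\]
Duality reverses the order of the layers and replaces the $W_i$ by their orthogonal complements.

Within a Lyapunov space, the layer of weight $w\ge0$ is, as a representation of $R^t$, the sum of $E_{w+1}$ and the layer of weight $w+2$. Consequently, \emph{the type is determined by the similarity classes of $R^t$ on the layers, the cuts which separate Lyapunov spaces, and the weights.}

A \emph{label} is a tuple of integers $a=(a_1,\ldots,a_k)$ with $0\le a_i\le n_i$ and sum $d$. Put $s_i(a)=a_1+\cdots+a_i$, and call $|a|=\sum_is_i(a)$ the \emph{height}. If $a_c<n_c$ and $a_{c+1}>0$, the \emph{move} at the cut $c$ increases $a_c$ and decreases $a_{c+1}$ by one. It raises the height by one. The only label without a move is the \emph{top} label, given by $s_i=\min(d,m_i)$.

The graded subspaces $p=p_1\oplus\cdots\oplus p_k$, $p_i\subset V_i$, of dimension $d$ form a set $\PC$ with components $C_a=\prod_i\G_{a_i}(V_i)$. Define $\gr:\G\to\PC$ by letting $(\gr U)_i$ be the projection of $U\cap W_i$ to $V_i$. Since $NW_i\subset W_{i-1}$, we have $\gr(g^tU)=R^t\gr U$. The fibers of $\gr$ are the orbits of the group $\UC^+$ of block upper unitriangular maps. The \emph{strata}
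\[
  X_a=\gr^{-1}(C_a)=\{U:\dim(U\cap W_i)=s_i(a)\mbox{ for all }i\}
\]
are connected, and $\gr$ is continuous on each of them. Reversing the order of the layers gives $\gr^-$ and $\UC^-$.

Fix times $t_\nu\to\infty$ with $R^{t_\nu}\to\id$ and $R'^{t_\nu}\to\id$; they exist by recurrence in a compact group. The map $D_\nu=\rme^{t_\nu H}t_\nu^Y$ acts on $V_i$ by a scalar $\delta_{\nu,i}>0$, and $\delta_{\nu,i}/\delta_{\nu,i+1}\to\infty$. Write $U\lt\tilde U$ if, along a subsequence, there are $U_\nu\to U$ with $D_\nu U_\nu\to\tilde U$. If $p\lt q$, we call $p$ a \emph{predecessor} of $q$ and $q$ a \emph{successor} of $p$.

\begin{lemma}\label{lem_rel}
We have $U\lt\tilde U$ if and only if $\gr^-U\lt\gr\tilde U$. Moreover, for $p\in C_a$ and $q\in C_b$ the following hold.
\begin{enumerate}
\item[(a)] $p\lt p$. If $p\lt q$ and $p\ne q$, then $|b|>|a|$.
\item[(b)] If $|b|=|a|+1$, then $p\lt q$ if and only if $b$ arises from $a$ by a move at some cut $c$, and $p_c\subset q_c$, $q_{c+1}\subset p_{c+1}$, and $p_i=q_i$ for all other $i$.
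\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\UC^-$ and $v\in\UC^+$ we have $D_\nu uD_\nu^{-1}\to\id$ and $D_\nu^{-1}vD_\nu\to\id$. So $U\lt\tilde U$ implies $uU\lt v\tilde U$, which proves the first assertion. Also $p\lt p$, since $D_\nu p=p$.

Now let $U_\nu\to p$ and $D_\nu U_\nu\to q$. Given $E\subset p\cap W_i$, choose subspaces $E_\nu\subset U_\nu$ with $E_\nu\to E$. Passing to a subsequence, $D_\nu E_\nu\to\tilde E\subset q$. All $x\in E_\nu$ satisfy $\|x_{>i}\|\le\ep_\nu\|x_{\le i}\|$ with $\ep_\nu\to0$, and for large $\nu$ so do the vectors $D_\nu x$. Thus $\tilde E\subset W_i$. Taking $E=p\cap W_i$ gives $s_i(b)\ge s_i(a)$.

Suppose that $s_{i-1}(a)=s_{i-1}(b)$ and $0\ne v\in p_i$, and take $E=(p\cap W_{i-1})\oplus\R v$. For dimension reasons there is $y\in\tilde E$ with $y_i\ne0$. Write $y=\lim D_\nu x_\nu/\delta_{\nu,i}$ with $x_\nu\in E_\nu$. The components of $x_\nu$ before the $i$-th tend to $0$, the $i$-th tends to $y_i$, and the later ones tend to $0$ by the inequality above. So $y_i\in E\cap V_i=\R v$. As $y_i\in q_i$, we conclude that $p_i\subset q_i$. The same argument for $D_\nu^{-1}$ shows that $s_i(a)=s_i(b)$ implies $q_i\subset p_i$. This proves (a) and the necessity in (b).

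For the sufficiency write $p=E\oplus\R v$ and $q=E\oplus\R u$ with $E=p\cap q$, $u\in V_c$, $v\in V_{c+1}$. Then $U_\nu=E\oplus\R\bigl(v+(\delta_{\nu,c+1}/\delta_{\nu,c})^{1/2}u\bigr)$ has the required limits.
\end{proof}

\begin{proposition}\label{prop_f}
There is a bijection $f:\PC\to\PC'$ with $f\circ\gr=\gr'\circ h$. It preserves $\lt$ in both directions and intertwines $R^t$ and $R'^t$. There is also a bijection $a\mapsto a'$ of labels, preserving moves in both directions, such that $h(X_a)=X'_{a'}$ and $f:C_a\to C'_{a'}$ is a homeomorphism.
\end{proposition}

\begin{proof}
The identity
\[
  \begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\1/t&1\end{pmatrix}\begin{pmatrix}t&0\\0&1/t\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\1/t&1\end{pmatrix}
\]
gives $g^{t_\nu}=\rme^{M/t_\nu}R^{t_\nu}D_\nu J\rme^{M/t_\nu}$ with a fixed automorphism $J$. Let $\Gamma$ be the set of pairs $(U,\tilde U)$ such that, along a subsequence, there are $U_\nu\to U$ with $g^{t_\nu}U_\nu\to\tilde U$. Then $(h\times h)\Gamma=\Gamma'$, and by Lemma \ref{lem_rel}
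\[
  (U,\tilde U)\in\Gamma\quad\Leftrightarrow\quad\gr^-(JU)\lt\gr\tilde U.
\]
On $\PC$ the relation $\lt$ is reflexive and antisymmetric. So a point of $\PC$ is determined by its predecessors, and also by its successors. Hence $h$ induces bijections $f,f^-:\PC\to\PC'$ through $\gr$ and $\gr^-\circ J$, respectively, and $p\lt q$ if and only if $f^-(p)\lt f(q)$.

The permutation $\pi=f\circ(f^-)^{-1}$ satisfies $x\lt\pi(x)$ for all $x$. If $\pi(x)\ne x$, the heights of $x,\pi(x),\pi^2(x),\ldots$ would increase forever. So $f=f^-$. Equivariance of $f$ follows from that of $\gr$.

By Lemma \ref{lem_rel}, the longest chain of distinct points of $\PC$ starting in $C_a$ has length $|\mathrm{top}|-|a|$. Thus $h$ preserves the union of the strata with a given value of $|\mathrm{top}|-|a|$. Each stratum is closed in that union, because $\dim(U\cap W_i)$ is upper semicontinuous. So the strata are the components of these unions, and $h$ maps strata onto strata. On $C_a$ the map $f=\gr'\circ h$ is continuous, and so is its inverse. Moves are preserved by Lemma \ref{lem_rel}(b).
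\end{proof}

\subsection{The Dimensions of the Layers}

We say that $h$ is \emph{normalized} if $k=k'$, $n_i=n_i'$ for all $i$, and $a'=a$ for all labels.

\begin{lemma}\label{lem_norm}
Either $h$ is normalized, or $n=2d$ and the composition of $h$ with duality is normalized.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Delta=\{m_c-d:1\le c<k\}$. Encode a label by the word $1^{a_1}0^{n_1-a_1}\cdots1^{a_k}0^{n_k-a_k}$. Its moves correspond to the occurrences of $01$. So the labels with exactly one move are those with the words
\[
  1^{d-x}\,0^y\,1^x\,0^{n-d-y},\qquad 1\le x\le d,\quad 1\le y\le n-d,\quad y-x\in\Delta.
\]
Denote them by $a(x,y)$. The move of $a(x,y)$ is at the cut $c$ with $m_c=d-x+y$.

Let $p\in C_{a(x,y)}$. Choose a basis running through the layers in order, such that $p$ is spanned by the basis vectors at the positions of the ones. Let $E$ and $E^+$ be the spans of the first $d-x$ and the first $d+y$ basis vectors. Both are comparable with every $W_i$, and so they are $\UC^+$-invariant. Hence $\gr^{-1}(p)$ lies in
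\[
  [E,E^+]:=\{U\in\G:E\subset U\subset E^+\}\cong\G_x(\R^{x+y}).
\]
It contains the dense subset where $U\cap W_c=E$, so its closure is $[E,E^+]$. As $h$ maps fibers of $\gr$ onto fibers of $\gr'$, the label $a(x,y)$ is sent to the label with parameters $(x,y)$ or $(y,x)$ of the second system.

\emph{Step 2.} For $\delta=m_c-d$ let $\Sigma_\delta$ be $\{U\subset W_c\}$ if $\delta\ge0$, and $\{U\supset W_c\}$ if $\delta\le0$. This is the union of the strata on which $s_c$ has its maximal value $\min(d,m_c)$.

Start from a label where $s_c$ is not maximal, and make moves as long as this remains so. We end at a label whose only move is at $c$ and whose $s_c$ is one below the maximum. This is the label $a(x,y)$ with $y-x=\delta$ and $\min(x,y)=1$. Since moves never decrease $s_c$, the complement of $\Sigma_\delta$ consists exactly of the strata from whose labels this one can be reached. By Step 1, $h(\Sigma_\delta)=\Sigma'_{\pm\delta}$, and every $\Sigma'_{\delta'}$ arises in this way.

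The dimension of $\Sigma_\delta$ is $d\delta$ for $\delta\ge0$ and $(n-d)|\delta|$ for $\delta\le0$. So the sign is always $+$ if $n\ne2d$. For nonzero indices, two of the sets $\Sigma_\delta$ are nested exactly when the indices have the same sign. So for $n=2d$ either all signs are kept or all are changed, and in the second case we compose $h$ with duality. Now $h(\Sigma_\delta)=\Sigma'_\delta$ and $\Delta=\Delta'$. Thus $k=k'$ and $n_i=n_i'$.

\emph{Step 3.} Suppose that $a(x,y)$ is sent to $a(y,x)$ with $x\ne y$. Passing to $h^{-1}$ if necessary, we may assume $\delta=y-x>0$. Then $-\delta\in\Delta$. The intersection of $\Sigma_{-\delta}$ with the set $[E,E^+]$ of Step 1 is a Grassmannian of dimension $\min(x,\delta)y$. Its image under $h$ is the corresponding intersection for $a(y,x)$, of dimension $\min(y,\delta)x=\delta x$. This is impossible, since $y>x$ and $y>\delta$.

So all labels with at most one move are fixed. For a label with at least two moves, $(s_1,\ldots,s_k)$ is the componentwise minimum of these vectors over the results of its moves. Downward induction on the height shows that all labels are fixed.
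\end{proof}

\subsection{The Frequencies of the Layers}\label{subsec_freq}

In this subsection time is continuous, and $S_i=S|_{V_i}$. We use winding rates in the sense of Schwartzman \cite{Sch}. For a continuous map $u$ from a compact phase space to $\R/\Z$, the mean speed of a lift of $u$ along an orbit depends only on the class of $u$ in $H^1(\,\cdot\,;\Z)$. These rates are therefore respected by conjugacies. On the projective line of a plane with frequency $\omega$, a generator has rate $\pm\omega/\pi$.

\begin{lemma}\label{lem_torus}
If $h$ is normalized and $n_1=n_2=d=2$, then the frequencies of $S_1,S_2$ agree with those of $S_1',S_2'$ up to order.
\end{lemma}

\begin{proof}
The map $h$ sends $\G_2(W_2)$ onto $\G_2(W_2')$, and the point $V_1$ to $V_1'$. Near these points use the charts $\Hom(V_1,V_2)$ and $\Hom(V_1',V_2')$. The strata are given by the rank of $\phi\in\Hom(V_1,V_2)$, so $h$ preserves the rank near $0$. On the maps of rank one, $\gr\phi=(\ker\phi,\operatorname{im}\phi)$ lies in the torus $\P(V_1)\times\P(V_2)$.

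Identify the four planes with $\C$ and write $\phi(z)=\alpha z+\beta\bar z$. Rank one means $|\alpha|=|\beta|>0$. The first homology of this set has a basis of two small loops, $\gamma_1$ with $\alpha$ constant and $\gamma_2$ with $\beta$ constant. Each bounds a small disc whose interior consists of maps of rank two. The image of such a disc under $h$ lies in $\{|\alpha|\ge|\beta|\}\setminus\{0\}$ or in $\{|\beta|\ge|\alpha|\}\setminus\{0\}$. Hence $\alpha$ or $\beta$ has winding number zero along $h\gamma_i$, and $h\gamma_i$ is homologous to a multiple of $\gamma_1$ or of $\gamma_2$.

If lines are parametrized by twice their angle, then
\[
  \gr\phi=(\pi+\arg\beta-\arg\alpha,\ \arg\alpha+\arg\beta).
\]
So $\gamma_1$ and $\gamma_2$ project to the classes $(1,1)$ and $(-1,1)$ of the torus. The automorphism $f_*\in\mathrm{GL}_2(\Z)$ thus permutes these primitive vectors up to sign, and so it is a signed permutation matrix. Comparing winding rates finishes the proof.
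\end{proof}

\begin{proposition}\label{prop_freq}
Let $h$ be normalized. Then $S_i\sim S_i'$ for all $i$, or else $k=2$, $n_1=n_2=d$, $S_1\sim S_2'$ and $S_2\sim S_1'$.
\end{proposition}

\begin{proof}
Fix $i$ with $n_i\ge2$; for $n_i=1$ there is nothing to prove. If $m_{i-1}<d<m_i$, then the top component of $\PC$ is $\G_{d-m_{i-1}}(V_i)$, and Proposition \ref{prop_elliptic} applies to $f$. The case $m_i\le d$ turns into the case $m_{i-1}\ge d$ when both flows are dualized. So assume $m_{i-1}\ge d$.

\emph{Step 1.} Define $j<i$ by $m_{j-1}<d\le m_j$, and put $e=d-1-m_{j-1}$. For $a=a(1,m_{i-1}-d+1)$ we have
\[
  C_a=\{W_{j-1}\oplus E\oplus\ell\ :\ E\in\G_e(V_j),\ \ell\in\P(V_i)\}.
\]
If $f$ preserves, in both directions, the relation of having the same $\ell$, then it induces a conjugacy from $\P(V_i)$ to $\P(V_i')$. Proposition \ref{prop_elliptic} then gives $S_i\sim S_i'$. This settles the case $e=0$.

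Let $e>0$. Call $E,\tilde E$ \emph{adjacent} if $\dim(E\cap\tilde E)=e-1$. Any two points of $\G_e(V_j)$ are joined by a chain of adjacent subspaces. If $j\ge2$, put $c=j-1$; otherwise, if $i>2$, put $c=1$. In either case there is a label $b$ whose move at $c$ leads to $a$. By Lemma \ref{lem_rel}(b), two distinct points $(E,\ell)$ and $(\tilde E,\tilde\ell)$ of $C_a$ have a common predecessor in $C_b$ exactly when
\begin{equation}\label{eq_adj}
  \ell=\tilde\ell\quad\mbox{and}\quad E,\tilde E\mbox{ are adjacent.}
\end{equation}
So $f$ preserves \eqref{eq_adj}, and hence the relation $\ell=\tilde\ell$ which it generates. It remains to treat $j=1$, $i=2$, where $n_1\ge d\ge2$ and $C_a=\G_{d-1}(V_1)\times\P(V_2)$.

\emph{Step 2.} Let $n_2\ge3$. The common predecessors of two distinct points with label $(d-2,2,0,\ldots,0)$ are the sums of a $(d-2)$-dimensional subspace of $E\cap\tilde E$ and a plane in $V_2$ containing $\ell+\tilde\ell$. There are infinitely many of them exactly when \eqref{eq_adj} holds, or when $E=\tilde E$ and $d\ge3$. For $d=2$ we are thus done. For $n_1>d$, the condition $E=\tilde E$ says that the two points have the same successors in the top component $\G_d(V_1)$. So $f$ preserves it, hence also \eqref{eq_adj}, and we are done again.

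For $n_1=d\ge3$, any two distinct hyperplanes $E,\tilde E$ are adjacent. So $f$ preserves the relation of sharing a coordinate. The maximal sets of pairwise related points are the fibers of the two projections of $C_a$, and two distinct fibers are disjoint exactly when they belong to the same projection. Hence $f$ is a product map, possibly with the factors interchanged. Both factors are projective spaces. Proposition \ref{prop_elliptic} gives $S_2\sim S_2'$ or
\begin{equation}\label{eq_swap}
  n_1=n_2=d,\qquad S_1\sim S_2',\qquad S_2\sim S_1'.
\end{equation}

\emph{Step 3.} Let $n_2=2$. If $n_1\ge3$, then $\G_{d-1}(V_1)$ has finite fundamental group. So $H^1(C_a;\Z)\cong\Z$ is generated by the projection to $\P(V_2)$, and its winding rate gives $S_2\sim S_2'$. If $n_1=2$, then $d=2$, and Lemma \ref{lem_torus} gives $S_2\sim S_2'$ or \eqref{eq_swap}.

\emph{Step 4.} We have shown $S_i\sim S_i'$, except possibly for $i=2$ in the situation \eqref{eq_swap}, and for $i=k-1$ in the dual situation. For $k=2$ this is the assertion. For $k\ge3$ the indices $1$ and $k$ are not exceptional. Then \eqref{eq_swap} yields $S_2\sim S_1'\sim S_1\sim S_2'$, and the dual situation is handled in the same way.
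\end{proof}

\subsection{The Recurrent Set}

The dimensions of the layers do not determine the weights. For instance, they are $(1,1,1)$ both for a nilpotent Jordan block of size $3$ and for two blocks of sizes $2$ and $1$. Recurrence provides the missing information.

\begin{proposition}\label{prop_weights}
If $h$ is normalized, then the same cuts separate Lyapunov spaces for both systems, and $w_i=w_i'$ for all $i$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By Proposition \ref{prop_fps}, the components of the chain recurrent set are products of Grassmannians of the Lyapunov spaces. For each Lyapunov space $L$ with $\dim L\ge2$, some component has a factor $\G_e(L)$ with $0<e<\dim L$. Hence $\dim(U\cap W_c)$ is constant on every component if and only if the cut $c$ separates Lyapunov spaces. Since $h$ preserves these dimensions, the first assertion follows.

\emph{Step 2.} The image of the recurrent set under $\gr$ is
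\[
  \RC=\{p\in\PC:Np\subset p\}.
\]
Indeed, the points of $\RC$ are recurrent. Conversely, for recurrent $U$ the subspaces $t^YU$ are $N$-invariant and tend to $\gr U$ as $t\to0$. So $f(\RC)=\RC'$, and for each label the properties
\begin{equation}\label{eq_props}
  C_a\cap\RC\ne\emptyset,\qquad C_a\subset\RC
\end{equation}
are the same for both systems.

Fix a Lyapunov space $L$ and a component as in Step 1. On the other Lyapunov spaces use the top labels of the respective factors. There all graded subspaces are invariant under the nilpotent part, for either system. It follows that the properties \eqref{eq_props} agree for all labels of $\G_e(L)$. So we may assume $V=L$ and $d=e$. By duality we may also assume $d\le n/2$.

\emph{Step 3.} The weights are symmetric about $0$, and the gaps between consecutive weights are $1$ or $2$. Suppose that the two sequences of gaps differ, and let the first difference be, say,
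\[
  w_{i-1}-w_i=1,\qquad w'_{i-1}-w'_i=2.
\]
By symmetry this cut lies in the first half, so $w_i\ge0$ and $w_i'\ge-1$. In particular, $N':V_i'\to V_{i-1}'$ is surjective. As $w_i'+1\ge0$ is not a weight of the second system, neither is any larger integer of the same parity. So all earlier gaps equal $2$, for both systems. Hence $w_i+2$ is not a weight of the first system, and $NV_i=0$.

If $d\le n_i$, take the label with $a_i=d$. Then $C_a\subset\RC$ and $C_a'\not\subset\RC'$, a contradiction.

Let $d>n_i$, and choose a Jordan basis of $N$ consisting of weight vectors. It contains a chain of length $w_i+1$ with its highest vector in $V_i$. It also contains a different chain, of some length $s$, which meets $V_{i-1}$. Delete the vectors of weight at most $w_i+1$ from the latter chain. Their number is $(s+w_i+2)/2\le(n+1)/2$. The remaining basis vectors span a graded $N$-invariant subspace $Q$ of dimension at least $\lfloor n/2\rfloor\ge d$, which contains $V_i$ but not $V_{i-1}$. Adding basis vectors of $Q$ to $V_i$ in order of decreasing weight, we obtain $p\in\RC$ with $V_i\subset p\subset Q$. Its label satisfies $a_i=n_i$ and $a_{i-1}<n_{i-1}$. No point of $\RC'$ has such a label, because $N'V_i'=V_{i-1}'$. This is again a contradiction.

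So the gaps agree, and by symmetry the weights do too.
\end{proof}

\section{The Main Theorems}\label{sec_main}

\subsection{Grassmannians}

\begin{theorem}\label{thm_main}
Let $V$ be a real vector space of dimension $n$, let $1\le d\le n-1$, and let $A,B\in\End(V)$. The flows $\psi_A$ and $\psi_B$ are topologically conjugate on $\G_d(V)$ if and only if $A$ and $B$ have the same type, or $n=2d$ and the type of $B$ is the reverse of the type of $A$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm_constr} and duality. Conversely, let $h$ be a conjugacy. If $n=2d$, we allow ourselves to replace $B$ by $-B^T$. By Lemma \ref{lem_norm} we may then assume that $h$ is normalized.

By Proposition \ref{prop_freq} we may also assume $S_i\sim S_i'$ for all $i$. Indeed, in its exceptional case $n=2d$, and duality exchanges the two layers. It keeps $h$ normalized, since for $k=2$ a label is determined by its height. By Proposition \ref{prop_weights}, the cuts between Lyapunov spaces and the weights agree as well. These data determine the type.
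\end{proof}

\subsection{Other Flag Manifolds}

The next result shows that Grassmannians are the only flag manifolds of $V$ on which the type determines the conjugacy class. The obstruction is a passage time near a saddle, as for the moduli of Palis \cite{Pal}.

\begin{theorem}\label{thm_flags}
Let $\F$ be the manifold of flags $U_1\subset\cdots\subset U_r$ in $\R^n$ of dimensions $0<d_1<\cdots<d_r<n$, where $r\ge2$. Let $A=\operatorname{diag}(1,1,0,-1,\ldots,3-n)$. Then the endomorphisms $cA$, $c>0$, all have the same type, and their flows on $\F$ are pairwise not topologically conjugate.
\end{theorem}

\begin{proof}
Otherwise there are $c>1$ and a homeomorphism $h$ with $h\circ\psi_A^t=\psi_A^{ct}\circ h$. Replacing $h$ and $c$ by powers, we may assume that $h$ preserves each of the finitely many components of the set of equilibria.

\emph{Step 1.} We reduce to $n=3$. Write $\R^n=\R^3\oplus\R^{n-3}$. Fix nested coordinate subspaces $Q_j\subset\R^{n-3}$ of dimensions $d_j-\min(j,3)$. The flags with
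\[
  U_j=U_j^0\oplus Q_j,\qquad U_j^0\subset\R^3,\quad\dim U_j^0=\min(j,3),
\]
form an invariant copy $\F_0$ of the full flag manifold of $\R^3$. Its equilibria form a union of components of the set of all equilibria.

Suppose that both limits of a flag lie in $\F_0$, and let $U$ be one of its members. For $i\ge3$ consider the coordinate splitting $\R^n=\R^i\oplus\R^{n-i}$. The dimension of $U\cap\R^i$ is that for the backward limit, and the dimension of $U\cap\R^{n-i}$ is that for the forward limit. These add up to $\dim U$, so $U$ splits accordingly. As this holds for all $i\ge3$, the flag lies in $\F_0$. Thus $\F_0$ is characterized by the limits of its points, and $h(\F_0)=\F_0$.

\emph{Step 2.} View $\F_0$ as the set of incident pairs $(z,\ell)$ of a point and a line in the projective plane $\R^2\cup\ell_\infty$. The flow acts by the dilations $z\mapsto\rme^tz$. The equilibria form three circles,
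\[
  C_-=\{z=0\},\qquad C_0=\{z\in\ell_\infty,\ 0\in\ell\},\qquad C_+=\{\ell=\ell_\infty\}.
\]
Each is identified with the circle of directions. The orbits from $C_-$ to $C_0$ and those from $C_0$ to $C_+$ join equal directions. So $h$ induces the same homeomorphism $\varphi$ on all three circles.

Let $\alpha\ne\beta$ be directions, at an angle $\theta\in(0,\pi/2]$. Choose a flag $x=(z,\ell)$ such that $|z|=1$, $\ell$ has direction $\alpha$, and $z$ has direction $\beta$. Its limits are $\alpha\in C_-$ and $\beta\in C_+$. Since $\dist(0,\ell)=\sin\theta$, the line of $\psi_A^Tx$ has distance $1$ from the origin for $T=-\ln\sin\theta$.

By compactness there is $K$ such that $h$ maps $\{|z|\ge1\}$ into $\{|z|\ge1/K\}$, and $\{\dist(0,\ell)\le1\}$ into $\{\dist(0,\ell)\le K\}$. The flag $h(x)$ has the limits $\varphi(\alpha)$ and $\varphi(\beta)$; let $\theta'$ be their angle. From $h(\psi_A^Tx)=\psi_A^{cT}h(x)$ we get $K\ge\rme^{cT}K^{-1}\sin\theta'$, that is,
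\[
  \sin\theta'\le K^2(\sin\theta)^c.
\]
So $\varphi$ is H\"older continuous with exponent $c>1$, and hence constant. This is a contradiction.
\end{proof}

The other implication of Theorem \ref{thm_main} can fail on flag manifolds as well.

\begin{example}\label{ex_flag}
Identify $\R^4$ with the quaternions, on which $(x,y)\in S^3\times S^3$ acts by $v\mapsto xvy^{-1}$. The full flag manifold is the quotient of $S^3\times S^3$ by right multiplication with the group of all $(q,\pm q)$, $q\in\{\pm1,\pm i,\pm j,\pm k\}$. The linear flow $v\mapsto\rme^{it}v\rme^{-ibt}$ has frequencies $|1\pm b|$ and induces $(x,y)\mapsto(\rme^{it}x,\rme^{ibt}y)$. For $x=u+wj$ with $u,w\in\C$, put
\[
  \kappa(x)=\frac{u^4+w^4+u^2w^2j}{|u^4+w^4+u^2w^2j|}.
\]
The numerator has no zero on $S^3$. Right multiplication by $i$ and $j$ sends $(u,w)$ to $(iu,-iw)$ and $(-w,u)$, so it leaves $\kappa$ unchanged. Moreover, $\kappa(\rme^{it}x)=\rme^{4it}\kappa(x)$. Hence $(x,y)\mapsto(x,\kappa(x)y)$ descends to an analytic conjugacy from the flow with $b=0$ to the flow with $b=4$. Their frequencies are $(1,1)$ and $(5,3)$.
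\end{example}

\subsection{Projective Transformations}

Write an automorphism as $g=\lambda_1\sigma_1\oplus\cdots\oplus\lambda_l\sigma_l$, where $\lambda_1>\cdots>\lambda_l>0$ and all eigenvalues of the $\sigma_j$ have modulus one. Its type is again the sequence of similarity classes of the $\sigma_j$. Kuiper \cite{Ku2} proved that automorphisms of the same type induce topologically conjugate maps of $\P(V)$. For the converse we use the following theorem.

\begin{theorem}[Hsiang and Pardon \cite{HP}]\label{thm_hp}
Let $R,R'$ be topologically conjugate orthogonal maps of $\R^n$ of order $2^mq$, where $q$ is odd and $m\ge0$. If every eigenvalue of $R^q$ and of $R'^q$ is $1$ or a primitive $2^m$-th root of unity, then $R\sim R'$.
\end{theorem}

Conjugacies which come from projective space commute with $-\id$. This lets us split the space into parts to which Theorem \ref{thm_hp} applies.

\begin{lemma}\label{lem_odd}
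If orthogonal maps $R,R'$ are conjugate by a homeomorphism $\phi$ with $\phi(-x)=-\phi(x)$, then $R\sim R'$.
\end{lemma}

\begin{proof}
For eigenvalues which are not roots of unity the result is in \cite{KR}, and we recall the argument. The map $\phi$ is equivariant for the compact abelian group generated topologically by $(R,R')$. So the fixed spaces of each closed subgroup have equal dimensions in the two representations. By descending induction on the kernels which occur, the irreducible summands with a given kernel have the same total dimension in both. An eigenvalue which is not a root of unity defines a character onto the circle, and its kernel determines this character up to complex conjugation. So the multiplicities of such eigenvalues agree.

Choose an odd $q_0$ such that $\zeta^{q_0}$ has $2$-power order for all roots of unity $\zeta$ in either spectrum. The part of the space on which $R$ is periodic is
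\[
  \ker(R^{q_0}-\id)\oplus\bigoplus_{j\ge0}\ker(R^{2^jq_0}+\id).
\]
As $\phi$ is odd, it maps each summand onto the corresponding summand for $R'$. On the first summand the order is odd. On a nonzero summand with index $j$, both maps have the same order $2^{j+1}q$ with $q$ odd, and the $q$-th power of each eigenvalue is a primitive $2^{j+1}$-th root of unity. So Theorem \ref{thm_hp} applies to every summand.
\end{proof}

\begin{theorem}\label{thm_kuiper}
Two automorphisms $g,g'$ of $V$ induce topologically conjugate maps of $\P(V)$ if and only if $g$ has the same type as $g'$ or as $-g'$.
\end{theorem}

\begin{proof}
Sufficiency is Kuiper's result, since $g'$ and $-g'$ induce the same map. Conversely, let $h$ be a conjugacy, where we may assume $n\ge2$. For $d=1$ the labels form a single chain, and the strata are $\P(W_i)\setminus\P(W_{i-1})$, of dimension $m_i-1$. So $h$ is normalized by Proposition \ref{prop_f}. By Proposition \ref{prop_weights}, the cuts between Lyapunov spaces and the weights agree.

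As in \cite{Ku2,AK}, lift $h$ to a homeomorphism $\tilde h$ of the sphere of rays in $V$. It commutes with the antipodal map. Since the sphere is connected, $\tilde hg=\pm g'\tilde h$ with a constant sign. Replacing $g'$ by $-g'$ if necessary, we may take the sign $+$.

For $0\ne v\in V_i$, the preimage of $\gr^{-1}(\R v)$ in the sphere has two components. They consist of the rays through $v+W_{i-1}$ and through $-v+W_{i-1}$. By Proposition \ref{prop_f}, $\tilde h$ maps these components onto components of the same kind. It therefore induces an odd homeomorphism between the spheres of $V_i$ and $V_i'$ which intertwines $R$ and $R'$. Extend it radially with respect to invariant Euclidean norms. Lemma \ref{lem_odd} gives $R|_{V_i}\sim R'|_{V_i'}$ for every $i$. Together with the cuts and the weights, this determines the type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} V. Ayala, F. Colonius, W. Kliemann, \emph{Dynamical characterization of the Lyapunov form of matrices}, Linear Algebra Appl. 402 (2005), 272--290.

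\bibitem{AK} V. Ayala, C. Kawan, \emph{Topological conjugacy of real projective flows}, J. London Math. Soc. 90 (2014), 49--66; arXiv:1311.0401.

\bibitem{Bat} S. Batterson, \emph{Structurally stable Grassmann transformations}, Trans. Amer. Math. Soc. 231 (1977), 385--404.

\bibitem{BW} A. Berger, A. Wynne, \emph{On the classification of finite-dimensional linear flows}, arXiv:1806.03385.

\bibitem{Bri} M. Brion, \emph{Group completions via Hilbert schemes}, J. Algebraic Geom. 12 (2003), 605--626.

\bibitem{CLSS} \'A. Cano, M. M. L\'opez-Flores, J. Seade, A. Shaw, \emph{Cartan dynamics and limit sets on flag manifolds}, arXiv:2611.17510.

\bibitem{CS} S. E. Cappell, J. L. Shaneson, \emph{Non-linear similarity}, Ann. of Math. 113 (1981), 315--355.

\bibitem{Cho} W.-L. Chow, \emph{On the geometry of algebraic homogeneous spaces}, Ann. of Math. 50 (1949), 32--67.

\bibitem{FPS} T. Ferraiol, M. Patr\~ao, L. Seco, \emph{Jordan decomposition and dynamics on flag manifolds}, Discrete Contin. Dyn. Syst. 26 (2010), 923--947; arXiv:0807.3278.

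\bibitem{HP} W.-C. Hsiang, W. Pardon, \emph{When are topologically equivalent orthogonal transformations linearly equivalent?}, Invent. Math. 68 (1982), 275--316; announced in Bull. Amer. Math. Soc. 6 (1982), no.~3.

\bibitem{Ku1} N. H. Kuiper, \emph{The topology of the solutions of a linear differential equation on $\R^n$}, in: Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 195--203.

\bibitem{Ku2} N. H. Kuiper, \emph{Topological conjugacy of real projective transformations}, Topology 15 (1976), 13--22.

\bibitem{KR} N. H. Kuiper, J. W. Robbin, \emph{Topological classification of linear endomorphisms}, Invent. Math. 19 (1973), 83--106.

\bibitem{Lad} N. N. Ladis, \emph{Topological equivalence of linear flows}, Differ. Uravn. 9 (1973), 1222--1235.

\bibitem{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Pal} J. Palis, \emph{A differentiable invariant of topological conjugacies and moduli of stability}, Ast\'erisque 51 (1978), 335--346.

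\bibitem{Rob} J. W. Robbin, \emph{A structural stability theorem}, Ann. of Math. 94 (1971), 447--493.

\bibitem{Sad} R. Sadykov, \emph{Elementary calculation of the cohomology rings of real Grassmann manifolds}, Pacific J. Math. 289 (2017), 443--447.

\bibitem{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\bibitem{Sha} M. A. Shayman, \emph{Phase portrait of the matrix Riccati equation}, SIAM J. Control Optim. 24 (1986), 1--65.

\end{thebibliography}

\end{document}
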